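\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Effective Actions of the Unitary Group\medskip\\
and Circle Actions on Riemann Surfaces}
\end{center}
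\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We give a short proof of the Isaev--Kruzhilin classification of
connected $n$-dimensional complex manifolds with an effective action of
$U_n$, by reducing it to the description of circle actions on Riemann
surfaces. We also give a short deduction of their theorem that $\CC^n$
is determined by its automorphism group.
\end{quotation}

\pagestyle{myheadings}
\markboth{Unitary Group Actions}{Unitary Group Actions}
\setcounter{section}{-1}

\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n\ge2$ on which
$U_n$ acts effectively by biholomorphic transformations. Isaev and
Kruzhilin \cite{IK1} found all such manifolds. They used the list to
answer a question of Krantz on recognizing $\CC^n$ from the topological
group $\Aut(\CC^n)$ (for Stein manifolds see \cite{I1}). Our aim is to
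prove both results, with all the equivariance statements of \cite{IK1},
in a simpler way.

The proof in \cite{IK1} goes orbit by orbit. It classifies large
subgroups of $U_n$ with the help of the list of simple Lie algebras,
finds the invariant CR-structures on real hypersurface orbits, glues
these orbits together, and then attaches the complex hypersurface
orbits. Transitive actions need a separate argument based on the theory
of compact homogeneous manifolds, and actions with a fixed point are
covered by a theorem of Kaup \cite{K}. None of these steps is needed
here. We show instead that, in the absence of fixed points, $M$ fibers
over $\CP^{n-1}$ and can be recovered from a single fiber.

In Section 1 we construct the fibration (Proposition \ref{fibration}).
The observation behind it is that the complex isotropy algebra of a
non-fixed point, {\it enlarged by the scalar matrices}, is always the
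stabilizer of a line or a hyperplane, whatever the type of the orbit.
This comes down to linear algebra.

In Section 2 we classify actions without fixed points (Theorem
\ref{main}). The fiber is a Riemann surface with a circle action, hence
an annulus, a disc about $0$ or $\infty$, the sphere, or a torus. These
possibilities give at once all the manifolds of Theorems 2.7, 3.3 and
4.5 of \cite{IK1}. In Section 3 we obtain the remaining case by blowing
up the fixed points (Theorem \ref{fixed}).

Passing to complex isotropy algebras is an established idea, and our
fibration is a variant of the normalizer fibration of Tits \cite{T}. The
closest earlier argument is the classification of $SU_n$-actions in
\cite{IK2}, whose approach its authors largely credit to Huckleberry.
There the normalizers of the isotropy algebras are found from the
structure theory of algebraic groups, after which the orbits are glued
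as in \cite{IK1}. Related methods appear in \cite{HS} and \cite{HI}, and
the compact bundles of Section 2 occur in the list of manifolds with an
$SL_n(\CC)$-action in \cite{CZ}. The statements of Lemmas \ref{algebra}
and \ref{circle} are classical; we include their proofs.

In Section 4 we compare the degrees of a few vector fields, without
computing any automorphism group in dimension $n\ge 2$, and arrive at the
second result of \cite{IK1}:
\medskip

\noindent{\bf THEOREM \ref{char}} {\sl If $M$ is a connected
$n$-dimensional complex manifold and the topological group $\Aut(M)$ is
isomorphic to $\Aut(\CC^n)$, then $M$ is biholomorphic to $\CC^n$.}

\section{Isotropy Subalgebras}

All actions in this paper are continuous and by biholomorphic
transformations. We use two standard facts about them (see \cite{A}).

\begin{itemize}
\item[(A)] Such an action of a Lie group is smooth.
\item[(B)] Near a fixed point of a compact group there are holomorphic
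coordinates in which the group acts by unitary matrices. In particular,
the fixed point set is a complex submanifold. If the manifold is
connected and the action is effective, then the representation on the
tangent space at a fixed point is faithful.
\end{itemize}

We begin with the algebraic lemma. Here $n\ge2$, $\gl_n=\gl_n(\CC)$, and
$I$ is the identity matrix. The first inequality in the proof is a
familiar estimate for the dimension of a coadjoint orbit.

\begin{lemma}\label{algebra}\sl
Let $\fq$ be a complex Lie subalgebra of $\gl_n$ that contains $I$ and
has codimension $c$, where $1\le c\le n-1$. Then $c=n-1$, and $\fq$ is
the stabilizer of a line or of a hyperplane in $\CC^n$.
\end{lemma}

\pf Let $W$ be the annihilator of $\fq$ with respect to the form
$\tr(XY)$. Then $\dim W=c$, $[\fq,W]\subset W$, and the elements of $W$
have trace zero. Any non-zero $Y\in W$ is therefore non-scalar and
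satisfies
\begin{equation}\label{est}
\dim[\gl_n,Y]\le c+\dim[\fq,Y]\le 2c\le 2n-2.
\end{equation}
By the Frobenius formula \cite[Ch.~VIII]{G}, the centralizer of $Y$ has
dimension $\sum d_{\lambda,j}^2$, where $d_{\lambda,j}$ is the number of
Jordan blocks of $Y$ with eigenvalue $\lambda$ and size at least $j$.
The non-zero $d_{\lambda,j}$ form a partition of $n$ into two or more
parts. Hence $\sum d_{\lambda,j}^2\le(n-1)^2+1$, that is,
$\dim[\gl_n,Y]\ge2n-2$, with equality only for the partition $(n-1,1)$.

Thus equality holds throughout (\ref{est}). We obtain that $c=n-1$, that
$[\fq,Y]=W$, and that $Y-\lambda I$ has rank one for some $\lambda$. In
particular $Y=[X,Y]$ for some $X$, so that
$\tr Y^k=\tr([X,Y]Y^{k-1})=0$ for all $k\ge1$. Hence $Y$ is nilpotent
and $\lambda=0$.

So every non-zero element of $W$ has rank one. Two such matrices with
different images and different kernels would have a sum of rank two. It
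follows that the non-zero elements of $W$ all have the same image or all
have the same kernel. If they have the same image $\ell$, then by
dimension $W$ consists of all traceless matrices with image in $\ell$,
and its annihilator $\fq$ is the stabilizer of $\ell$. In the other case
transposition shows that $\fq$ is the stabilizer of a hyperplane.\qed

From now until the end of Section 3, $M$ is a connected complex manifold
of dimension $n\ge2$ with an effective action of $U_n$. Each
$X\in\mathfrak u_n$ generates a holomorphic vector field $X_M$ on $M$,
and we extend the map $X\mapsto X_M$ to $\gl_n$ by complex linearity.
Let $Z$ be the center of $U_n$ and $\xi:=(iI)_M$ its generator. For
$p\in M$ consider the complex Lie subalgebras
$$
\fh_p:=\{X\in\gl_n: X_M(p)=0\},\qquad \fq_p:=\fh_p+\CC I.
$$
They satisfy
\begin{equation}\label{comm}
[\fq_p,\fq_p]\subset\fh_p,\qquad \fq_{gp}=g\fq_pg^{-1}\quad(g\in U_n).
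\end{equation}
The zero set $A$ of $\xi$ is the fixed point set of $Z$. By (B) it is a
complex submanifold whose components have dimension less than $n$. It is
$U_n$-invariant, so all the fields $X_M$ are tangent to it.

\begin{proposition}\label{isotropy}\sl
If $p$ is not a fixed point of $U_n$, then $\fq_p$ is the stabilizer of
a line or of a hyperplane.
\end{proposition}

\pf If $p\notin A$, then $\fh_p$ has codimension at most $n$ and does
not contain $I$. If $p\in A$, then $\fh_p$ has codimension at most
$\dim T_pA\le n-1$. In both cases $\fq_p$ has codimension at most $n-1$,
and by Lemma \ref{algebra} it remains to exclude $\fq_p=\gl_n$.

If $\fq_p=\gl_n$, then $SU_n$ fixes $p$ by (\ref{comm}). It acts
faithfully on $T_pM$, hence, by dimension, as the whole special unitary
group of $T_pM$. The invariant vector $\xi(p)$ must then vanish. So $Z$
also fixes $p$, contrary to the assumption.\qed

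\begin{proposition}\label{fibration}\sl
Assume that $U_n$ has no fixed points in $M$. After possibly composing
the action with $g\mapsto\overline g$ (which is unnecessary for $n=2$),
there is a holomorphic $U_n$-equivariant map $\pi:M\to\CP^{n-1}$ such
that $\fq_p$ is the stabilizer of the line $\pi(p)$ for all $p\in M$.
\end{proposition}

\pf We claim that near every point there is a nowhere vanishing
holomorphic vector field $\eta$ such that
\begin{equation}\label{kernel}
\fq_p=\ker\bigl(\gl_n\to T_pM/\CC\eta(p)\bigr).
\end{equation}
Off $A$ take $\eta=\xi$. At a point $a\in A$ the algebra $\fh_a=\fq_a$
has codimension $n-1$, so $\dim T_aA=n-1$. In suitable coordinates
linearizing $Z$ we then have $A=\{z_n=0\}$, and $\xi$ is a non-zero
constant multiple of $z_n\partial/\partial z_n$. Take
$\eta=\partial/\partial z_n$. Then (\ref{kernel}) holds off $A$ because
$\CC\eta=\CC\xi$ there, and on $A$ because the fields $X_M$ are tangent
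to $A$.

The linear maps in (\ref{kernel}) have constant rank $n-1$. Hence
$p\mapsto\fq_p$ is a holomorphic map to a Grassmannian, and it is
equivariant by (\ref{comm}). In this Grassmannian the stabilizers of
lines form an embedded copy of $\CP^{n-1}$, and so do the stabilizers of
hyperplanes. The two copies coincide for $n=2$ and are disjoint for
$n\ge3$, so the connected manifold $M$ is mapped into one of them. The
automorphism $g\mapsto\overline g$ induces $X\mapsto-X^{T}$ on $\gl_n$
and thus interchanges the two copies.\qed

\section{The Case of No Fixed Points}

We first describe the possible fibers of $\pi$. For $\delta\in\CC^*$
with $|\delta|\ne1$ let $T_\delta$ be the torus $\CC^*/\delta^{\ZZ}$. By
a {\it standard curve} we mean either a torus $T_\delta$ or a
rotation-invariant domain in $\CP^1$, with the action $w\mapsto tw$ of
$U_1$.

\begin{lemma}\label{circle}\sl
A connected Riemann surface $F$ with an effective action of $U_1$ is
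equivariantly biholomorphic to a standard curve.
\end{lemma}

\pf Let $v$ be the generator of the action. The set $F_0:=\{v\ne0\}$ is
connected. An element of $U_1$ fixing $x\in F_0$ also fixes $v(x)$, so
it is the identity by (B). Thus $F_0$ is a principal circle bundle over
a line or a circle. Let $\widetilde F_0\simeq U_1\times\RR$ be its
pullback to the universal cover $\RR$ of the base.

The holomorphic $1$-form $\omega$ defined by $\omega(v)=i$ has period
$2\pi i$ along the orbits. Hence $w:=\exp\int\omega$ is single-valued on
$\widetilde F_0$, and $w(tx)=tw(x)$. The function $|w|$ descends to
$\RR$ and has no critical points, so it is strictly monotone. Therefore
$w$ maps $\widetilde F_0$ biholomorphically onto a domain
$\{r<|w|<R\}$, $0\le r<R\le\infty$.

If the base is a circle, then $F_0$ is compact and $F=F_0$. A generator
of the deck group preserves $\omega=dw/w$ and moves every orbit, so it
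has the form $w\mapsto\delta w$ with $|\delta|\ne1$. This forces $r=0$,
$R=\infty$ and $F=T_\delta$.

If the base is a line, then $\widetilde F_0=F_0$. Near a zero of $v$
there is, by (B), a coordinate $u$ in which the action is
$u\mapsto t^{\pm1}u$. There $\omega=\pm du/u$ and
$w=\mathrm{const}\cdot u^{\pm1}$. So $w$ extends to a holomorphic map
$F\to\CP^1$. This map is open and is injective off a discrete set, hence
it is injective.\qed

Next we write the manifolds of \cite{IK1} in a uniform way.

\begin{example}\label{models}\rm
Let $m\in\NN$, and let $\ZZ_m\subset U_n$ be the group of scalar
matrices $\sigma I$ with $\sigma^m=1$. For $\Sigma=\CP^1$ or
$\Sigma=T_\delta$ let $E_m(\Sigma)$ be the quotient of
$(\CC^n\setminus\{0\})\times\Sigma$ by the relation
$$
(z,w)\sim(\lambda z,\lambda^{-m}w),\qquad\lambda\in\CC^*.
$$
This is a holomorphic bundle over $\CP^{n-1}$ with fiber $\Sigma$. The
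{\it standard action} of $U_n/\ZZ_m$ on it is $g[z,w]:=[gz,w]$. To a
standard curve $F\subset\Sigma$ we attach the invariant domain
$$
E_m(F):=\{[z,w]:\ |z|=1,\ w\in F\}.
$$

The map $[z,w]\mapsto wz$ identifies $E_1(\CP^1)$ with the blow-up
$\widehat{\CP^n}$ of $\CP^n\supset\CC^n$ at the origin, and
$[z,w]\mapsto[z,w^m]$ identifies $E_1(\CP^1)/\ZZ_m$ with $E_m(\CP^1)$.
The map $z\mapsto[z,1]$ identifies $M_d^n/\ZZ_m$ with $E_m(T_{d^m})$,
where $M_d^n:=(\CC^n\setminus\{0\})/d^{\ZZ}$, $|d|\ne0,1$, is a Hopf
manifold. So the manifolds $E_m(F)$ are exactly the following:
$$
\begin{array}{rlll}
 & F & E_m(F) & \\[3pt]
\hbox{(i)} & r^m<|w|<R^m & S^n_{r,R}/\ZZ_m & 0\le r<R\le\infty\\[2pt]
\hbox{(ii)} & T_{d^m} & M^n_d/\ZZ_m & |d|\ne0,1\\[2pt]
\hbox{(iii)} & |w|<R^m & \widehat{B^n_R}/\ZZ_m & 0<R\le\infty\\[2pt]
\hbox{(iv)} & r^m<|w|\le\infty & \widetilde{S^n_{r,\infty}}/\ZZ_m
 & 0\le r<\infty\\[2pt]
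\hbox{(v)} & \CP^1 & \widehat{\CP^n}/\ZZ_m. &
\end{array}
$$
Here $S^n_{r,R}:=\{r<|z|<R\}$ is a spherical layer, $\widehat{B^n_R}$ is
the ball $B_R^n:=\{|z|<R\}$ blown up at the origin, and
$\widetilde{S^n_{r,\infty}}$ is $S^n_{r,\infty}$ together with the
hyperplane at infinity.

All orbits of the standard action are real hypersurfaces, except for the
sections $\{w=0\}$ and $\{w=\infty\}$ that occur in (iii)--(v). These
are copies of $\CP^{n-1}$ with normal bundles $\mathcal O(-m)$ and
$\mathcal O(m)$, respectively.

Finally, if $m=|nk+1|$ with $k\in\ZZ$, then
$\phi_k(g\ZZ_m):=(\det g)^kg$ is an isomorphism $U_n/\ZZ_m\to U_n$. It
takes $e^{i\theta}B$, where $B\in SU_n$, to $e^{i(nk+1)\theta}B$.
\end{example}

We are ready for the classification.

\begin{theorem}\label{main}\sl
Let $U_n$ act effectively and without fixed points on a connected
complex manifold $M$ of dimension $n\ge2$.

\noindent{\rm(a)} If the action is not transitive, then for some
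$k\in\ZZ$ and $m=|nk+1|$ there is a biholomorphism $f$ from $M$ onto one
of the manifolds {\rm(i)--(v)} such that either
$$
f(gp)=\phi_k^{-1}(g)f(p)\qquad\hbox{or}\qquad
f(gp)=\phi_k^{-1}(\overline g)f(p)
$$
holds for all $g\in U_n$, $p\in M$. Cases {\rm(i)} and {\rm(ii)} are
those in which every orbit is a real hypersurface.

\noindent{\rm(b)} If the action is transitive, then there is a
biholomorphism $f:M\to M^n_d/\ZZ_m$, with $(n,m)=1$, such that either
$f(gp)=gf(p)$ or, for $n\ge3$, $f(gp)=\overline gf(p)$ holds for all
$g\in SU_n$, $p\in M$.
\end{theorem}

\pf We may assume that the map $\pi$ of Proposition \ref{fibration}
exists for the given action. Conjugating the action accounts for the
alternatives with $\overline g$.
\smallskip

{\bf Step 1. The fiber.} Let $e:=(1,0,\dots,0)^T$, and let $H$ be the
stabilizer of the line $\CC e$ in $SU_n$. Since $SU_n$ is transitive on
$\CP^{n-1}$, the map $\pi$ is a surjective submersion, and
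$F:=\pi^{-1}(\CC e)$ is a smooth complex curve. For the same reason
$$
\alpha:SU_n\times F\to M,\qquad\alpha(g,x):=gx,
$$
is a surjective submersion. We have $gx=g'x'$ if and only if $g'=gh$ and
$x=hx'$ for some $h\in H$. The group $H$ is connected, so it preserves
each component of $F$. Distinct components of $F$ therefore sweep out
disjoint open subsets of $M$, and it follows that $F$ is connected.

For all $x\in F$ the algebra $\fq_x$ is the stabilizer $\fq$ of $\CC e$.
By (\ref{comm}),
\begin{equation}\label{vanish}
X_M=0\ \hbox{ on $F$ for all }X\in[\fq,\fq].
\end{equation}
The algebra $[\fq,\fq]$ contains the Lie algebra of the stabilizer
$SU_{n-1}$ of $e$. It also contains the matrices $eu^*=[ee^*,eu^*]$ with
$u\perp e$. In particular $SU_{n-1}$ acts trivially on $F$. So the
action on $F$ of an element $h\in H$ with $he=te$ depends only on
$t\in U_1$, and we denote it by $x\mapsto t*x$.

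The center $Z$ preserves $F$, and it acts on $F$ effectively because
$M=SU_n\cdot F$. If $\zeta^n=1$, then $\zeta I\in Z\cap H$ acts on $F$
as $x\mapsto\zeta*x$. Hence the kernel of the action $*$ contains no
$n$th root of unity other than $1$. This kernel is therefore the group
of $m$th roots of unity for some $m$ with $(n,m)=1$. By Lemma
\ref{circle} we can identify $F$ with a standard curve in such a way
that $t*w=t^mw$.
\smallskip

{\bf Step 2. Recovering $M$ from the fiber.} The map
$(g,w)\mapsto[ge,w]$ is a surjective submersion
$SU_n\times F\to E_m(F)$. We have $[ge,w]=[g'e,w']$ if and only if
$g'e=t\,ge$ and $w=t^mw'$ for some $t\in U_1$. So this map has the same
fibers as $\alpha$, and
$$
\Phi:E_m(F)\to M,\qquad\Phi[ge,w]:=gw\quad(g\in SU_n),
$$
is an $SU_n$-equivariant diffeomorphism.

We claim that $\Phi$ is holomorphic. By equivariance it suffices to
check that $d\Phi$ is complex linear at the points $[e,w]$. We use the
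holomorphic chart $(u,w)\mapsto[e+u,w]$, $u\perp e$. In the direction of
$w$ the map $\Phi$ is the inclusion $F\subset M$. Given $u\perp e$, put
$X:=ue^*-eu^*\in\mathfrak{su}_n$. Since $Xe=u$, the curve
$s\mapsto[\exp(sX)e,w]$ has velocity $(u,0)$ at $s=0$. Its image under
$\Phi$ is $s\mapsto\exp(sX)w$, so (\ref{vanish}) gives
$$
d\Phi(u,0)=X_M(w)=(ue^*)_M(w).
$$
This is complex linear in $u$. Thus $f:=\Phi^{-1}$ is an
$SU_n$-equivariant biholomorphism.
\smallskip

{\bf Step 3. The center.} On $F\setminus\{0,\infty\}$ write
$\xi=c\,w\,\partial/\partial w$. The holomorphic function $c$ is
rotation-invariant, hence constant. So $e^{i\theta}I$ acts on $F$ by
$w\mapsto e^{c\theta}w$.

Suppose that $\re c\ne0$. As the orbits of $Z$ are compact, $F$ must be
a torus. Then $Z$ and $H$ together act transitively on $F$, so $U_n$
acts transitively on $M$, and we obtain (b).

Suppose that $\re c=0$. Then $Z$ acts on $F$ effectively by rotations,
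so $c=\varepsilon i$ with $\varepsilon=\pm1$. Our two descriptions of
the action of $\zeta I$ give $\zeta^{\varepsilon}=\zeta^m$ whenever
$\zeta^n=1$. Hence $\varepsilon m=nk+1$ for some $k\in\ZZ$. For
$g=e^{i\theta}B$ with $B\in SU_n$, and for $|z|=1$, we now have
$$
\phi_k(g\ZZ_m)\,\Phi[z,w]=e^{i\varepsilon m\theta}B\,\Phi[z,w]
=\Phi[Bz,e^{im\theta}w]=\Phi[gz,w].
$$
This is the relation required in (a). It also shows that the action is
not transitive, and that its orbits correspond to those described in
Example \ref{models}.\qed

\begin{remark}\rm
Every manifold in the theorem occurs. In case (a) use the standard
action composed with $\phi_k^{-1}$. In case (b) put $\delta:=d^m$ and
$\zeta:=e^{2\pi i/n}$, choose $c$ with $e^{2\pi c/n}=\zeta^m\delta$, and
let $e^{i\theta}B$ act on $E_m(T_\delta)$ by
$[z,w]\mapsto[Bz,e^{c\theta}w]$ (cf.\ \cite[Example 4.1]{IK1}). The
choice of $c$ makes this action well defined and transitive. An element
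of its kernel is a scalar $e^{i\theta}$ with
$e^{c\theta}\in\delta^{\ZZ}$. Then $\theta=2\pi j/n$ with $j\in\ZZ$ and
$\zeta^{mj}=1$, so that $e^{i\theta}=1$. All the transitive actions are
listed in \cite{I2}.
\end{remark}

\section{The Case of a Fixed Point}

The last part of the classification is due to Kaup \cite{K}. We deduce
it from Theorem \ref{main}.

\begin{theorem}\label{fixed}\sl
Let $U_n$ act effectively on a connected complex manifold $M$ of
dimension $n\ge2$, with a fixed point. Then there is a biholomorphism
$f$ from $M$ onto the unit ball, $\CC^n$ or $\CP^n$ such that either
$f(gp)=gf(p)$ or $f(gp)=\overline gf(p)$ holds for all $g\in U_n$,
$p\in M$.
\end{theorem}

\pf By (B) and a comparison of dimensions, $U_n$ acts near a fixed point
as the full unitary group. Hence the fixed points are isolated. Blow up
all of them. The action lifts to the resulting manifold $\widehat M$,
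and each exceptional divisor is a single orbit. So Theorem
\ref{main}(a) applies to $\widehat M$.

An exceptional divisor is a complex hypersurface orbit with normal
bundle $\mathcal O(-1)$. By Example \ref{models}, it must be the section
$\{w=0\}$, and $m=1$. Thus there is exactly one fixed point, and
$\widehat M$ is $\widehat{B^n_R}$ or $\widehat{\CP^n}$. The equivalence
descends to a homeomorphism $f$ of $M$ onto $B^n_R$ or $\CP^n$. It is
holomorphic off one point, hence biholomorphic. If $R<\infty$, we
rescale to make $R=1$.

Since $|nk+1|=1$, either $k=0$ and $\phi_k$ is the identity, or $n=2$
and $k=-1$. In the latter case
$\phi_k^{-1}(g)=g/\det g=J\overline gJ^{-1}$ with
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and we
replace $f$ by $J^{-1}f$.\qed

\section{A Characterization of $\CC^n$}

We now apply the classification, testing each manifold on the list
against translations and polynomial shears. Automorphism groups carry
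the compact-open topology.

\begin{theorem}\label{char}\sl
If $M$ is a connected $n$-dimensional complex manifold and the
topological group $\Aut(M)$ is isomorphic to $\Aut(\CC^n)$, then $M$ is
biholomorphic to $\CC^n$.
\end{theorem}

\pf Every Lie subgroup of $\Aut(\CC^n)$ acts effectively on $M$. If
$n=1$, then by Lemma \ref{circle} $M$ is $\CP^1$, $\CC$, a disc,
$\CC^*$, a torus, a punctured disc or an annulus. Their automorphism
groups have real dimensions $6,4,3,2,2,1,1$, so $M$ is $\CC$.

Let $n\ge2$. For each $j\ge1$ the maps
$$
z\mapsto e^{i\theta}\bigl(z_1+P(z_2),\,z_2+b,\,z_3,\dots,z_n\bigr),
\qquad\theta\in\RR,\ b\in\CC,\ \deg P\le j,
$$
form a Lie subgroup of $\Aut(\CC^n)$. By (A), the fields
$i\sum z_l\,\partial/\partial z_l$, $\partial/\partial z_2$ and
$z_2^j\,\partial/\partial z_1$ on $\CC^n$ correspond to non-zero
holomorphic fields $\xi$, $T$ and $X_j$ on $M$ that are complete in real
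time. Bracket relations with real coefficients are preserved, so
\begin{equation}\label{rel}
(\ad\xi)^2T=-T,\qquad(\ad\xi)^2X_j=-(j-1)^2X_j,\qquad[T,X_3]=3X_2.
\end{equation}
The fields $X_1,X_2,\dots$ are eigenvectors with distinct eigenvalues,
so they are linearly independent. Hence $M$ is not compact.

By Theorems \ref{main} and \ref{fixed}, $M$ contains a dense open subset
$S^n_{r,R}/\ZZ_m$ on which
$\xi=\pm\frac im\sum z_l\,\partial/\partial z_l$. We lift $T$ and $X_j$
to $S^n_{r,R}$, extend them to $B_R^n$ by Hartogs' theorem, and expand
them in Taylor series. The operator $(\ad\xi)^2$ multiplies the term of
degree $\nu$ by $-(\nu-1)^2/m^2$. By (\ref{rel}), $X_3$ is homogeneous
of degree $1+2m$, while $T$ and $X_2$ have terms only of degrees
$1\pm m$. If $T(0)=0$, then $3X_2=[T,X_3]$ is homogeneous of degree
$1+3m$, which is impossible. Therefore
$$
T(0)\ne0,\qquad m=1.
$$
Thus $M$ is an invariant domain in $\CP^n$ or $\widehat{\CP^n}$, the
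field $T$ is polynomial, and $X_3=\sum a_l\,\partial/\partial z_l$ is a
non-zero homogeneous cubic field.

The manifold $M$ does not contain the hyperplane at infinity. Otherwise,
for each $l$ and each $v$ with $v_l\ne0$, the function
$X_3(1/z_l)=-a_l/z_l^2$ would be bounded at $z=sv$ as $s\to\infty$. It
is homogeneous of degree one, so all the $a_l$ would vanish.

Nor does $M$ contain the exceptional divisor. Otherwise, for $v_l\ne0$,
all the functions $T(z_j/z_l)$ would be bounded at $z=sv$ as $s\to0$.
This makes $T(0)$ proportional to every $v\ne0$, and hence zero.

So $M$ is a ball $B^n_R$ or a layer $S^n_{r,R}$ in $\CC^n$. Since $T$
and $X_3$ are complete on $M$, their trajectories through boundary
points of $M$ cannot meet $M$. If $\partial M$ contained a sphere of
positive radius, $X_3$ would therefore be tangent to it, and homogeneity
would give
$$
\sum a_l\overline z_l+\sum\overline a_lz_l\equiv0.
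$$
The two sums have bidegrees $(3,1)$ and $(1,3)$, so again all the $a_l$
would vanish. Only $\CC^n$ and $\CC^n\setminus\{0\}$ remain. The second
is excluded because $T(0)\ne0$.\qed

\begin{remark}\rm
For $n\ge2$ the proof uses only the existence of a continuous injective
homomorphism $\Aut(\CC^n)\to\Aut(M)$. It also needs no special argument
for $\widehat{B^n_\infty}/\ZZ_m$. The preprint version of \cite{IK1}
lists the automorphism group of this manifold among the Lie groups, but
that group contains the lifts of all the shears
$(z_1+tz_2^{1+jm},z_2,\dots,z_n)$, $j\ge1$.
\end{remark}

\end{document}
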